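# A short proof of the BGK diffusion limit to the nonlinear aggregation–diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Choi, Kim and Tse that finite-energy weak solutions of a BGK-type equation converge, in the diffusive scaling, to a solution of $\partial_t\rho=\Delta\rho^\gamma+\nabla\cdot(\rho\nabla(V+K*\rho))$. The local equilibrium is radial in velocity, so the moments of the equation on a velocity shell give the full space-time gradient of the equilibrium density of that shell. This replaces velocity averaging. Beyond standard real and functional analysis, we use only the boundedness of the Riesz transforms.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $T>0$ and $1<\gamma\le 1+\frac2{d+2}$. Put $n=\frac2{\gamma-1}-d\ge2$ and $\sigma=1+\frac2n\in(1,2]$. A prime on an exponent denotes its conjugate, so
$$\sigma'=1+\tfrac n2,\qquad \gamma'=\sigma'+\tfrac d2. \tag{1}$$
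The kinetic equation is
$$\varepsilon\partial_tf+v\cdot\nabla_xf-F[\rho]\cdot\nabla_vf=\frac{M[\rho]-f}{\varepsilon},\qquad \rho=\int f\,dv, \tag{2}$$
where
$$F[\rho]=\nabla V+\nabla K*\rho,\qquad M[\rho]=c_0\big(2\gamma'\rho^{\gamma-1}-|v|^2\big)_+^{n/2},$$
and $c_0$ is chosen so that $\int M[\rho]\,dv=\rho$.

**Hypothesis (H).** The potentials $V\in W^{1,\infty}_{\rm loc}$ and $K\in W^{1,1}_{\rm loc}$ are bounded below. For some $R>0$ we have $K\in L^p(B_{2R})$, $\nabla K\in L^q(B_{2R})$ and $\nabla K\in L^r(\mathbb R^d\setminus B_R)$, where $p,q,r\in[1,\infty]$ satisfy
$$\frac1p<\frac2{\gamma'},\qquad \frac1r<\min\Big\{\frac1{\sigma'},\frac2{\gamma'}\Big\},\qquad \frac1q\le\frac1r+\frac1{\gamma'}.$$

This is implied by hypotheses (HV) and (HK) of [1].

Let $\Psi(s)=s^\sigma/(2\sigma c_0^{2/n})$ and $H[f]=\frac12|v|^2f+\Psi(f)$. Define
$$\mathcal E[f]=\iint H[f]+\int\Big(V+\tfrac12K*\rho\Big)\rho,\qquad 
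\mathcal F[\rho]=\Big(1+\frac d2\Big)\int\rho^\gamma+\int\Big(V+\tfrac12K*\rho\Big)\rho .$$

As in [1], a *weak entropy solution* with initial probability density $f_0$ is a curve of probability densities $f\in L^\infty(0,T;L^\sigma(\mathbb R^{2d}))$, with second moments bounded in time, that has the following two properties. First, for all $\Theta\in C^1_c([0,T)\times\mathbb R^{2d})$,
$$\varepsilon\iint\Theta(0)f_0+\int_0^T\!\!\iint\big(\varepsilon\partial_t\Theta+v\cdot\nabla_x\Theta-F[\rho]\cdot\nabla_v\Theta\big)f=\int_0^T\!\!\iint\Theta\,\frac{f-M[\rho]}\varepsilon. \tag{3}$$
Second, for almost every $t$,
$$\mathcal E[f(t)]+\frac1{\varepsilon^2}\int_0^t\mathcal D\,ds\le\mathcal E[f_0],\qquad \mathcal D:=\iint\big(H[f]-H[M[\rho]]\big). \tag{4}$$

By (3), $f$ has a representative that is weakly continuous from $[0,T]$ to $L^\sigma$, with $f(0)=f_0$. We always use this representative. It has mass one at every time, by the moment bound.

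### 1.2 The theorem

**Theorem.** *Assume (H). Let $f^\varepsilon$ be weak entropy solutions of (2) with $E_0:=\sup_\varepsilon\mathcal E[f_0^\varepsilon]<\infty$. Suppose that their initial densities $\rho_0^\varepsilon$ converge weakly in $L^\gamma(\mathbb R^d)$ to a probability density $\rho_0$. Then every sequence $\varepsilon\to0$ has a subsequence along which the following hold, for some weakly continuous curve of probability densities $\rho:[0,T]\to L^\gamma(\mathbb R^d)$.*

**(a)** *For every $t\in[0,T]$, $\rho^\varepsilon(t)\to\rho(t)$ narrowly and weakly in $L^\gamma$.*

**(b)** *For every $t\in[0,T]$, $\mathcal F[\rho(t)]\le E_0$.*

**(c)** *$\rho^\varepsilon\to\rho$ in $L^s((0,T)\times\mathbb R^d)$ for $1\le s<\gamma$, and $f^\varepsilon\to M[\rho]$ in $L^1((0,T)\times\mathbb R^{2d})$.*

**(d)** *$F[\rho]\in L^2(0,T;L^{\gamma'}_{\rm loc})$, so $\rho F[\rho]$ is locally integrable. For all $\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$,*
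$$\int\varphi(0)\rho_0+\int_0^T\!\!\int\big(\rho\,\partial_t\varphi+\rho^\gamma\Delta\varphi-\rho F[\rho]\cdot\nabla\varphi\big)=0. \tag{5}$$

This contains the main theorem of [1] (Theorem 1.5 there), for all dimensions, exponents and potentials allowed in it. Three points of its wording are made explicit here.

- Convergence is along subsequences, as in the proof in [1] (see Lemma 4.3 there). The whole family converges whenever the limit problem has a unique solution.
- The condition $\int\rho_0=1$ is necessary, since narrow convergence at $t=0$ is part of the conclusion. It is automatic under the uniform bound on $\int|x|^2\rho_0^\varepsilon$ used in [1, Lemma 3.3].
- Two misprints are corrected: the factor $\varepsilon$ in the first term of (3), and the sign of $\rho^\gamma\Delta\varphi$. Formula (5) is the one reached in [1, §5.2].

The existence of weak entropy solutions is a separate result [1, Theorem 1.4]. It is neither used nor reproved here.

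### 1.3 Earlier work and what is new

Dolbeault, Markowich, Oelz and Schmeiser [2] proved the limit for $K=0$ and data bounded by an equilibrium, using the div–curl lemma. Addala and Tayeb [3] treated Poisson coupling for bounded data and other equilibria. The recent nonlinear diffusion limits in [4, 5] concern other collision operators, and they assume pointwise bounds on the data or a smooth limit.

For data of merely finite energy, the theorem is due to Choi, Kim and Tse [1], and I know of no other proof. The contribution of this paper is a simpler one.

| Step | In [1] | Here |
|---|---|---|
| Second velocity moment of $f-M[\rho]$ | Lifting to an extra variable and an inequality of Berthelin–Vasseur [6] | One pointwise inequality |
| Compactness of $\rho^\varepsilon$ | An averaging lemma built on [7] and real interpolation, removal of cutoffs in Besov spaces, Aubin–Lions | The identity (12) and a mollifier |
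| Tightness | Virial estimate | Mass conservation for the limit |
| Limit equation | Limit of $(\rho^\varepsilon)^\gamma$ and symmetrization of the interaction | Passing to the limit in (3) |

The argument also gives somewhat more. It needs no bounds on $x\cdot\nabla V$ or $x\cdot\nabla K$, no symmetry of $K$, and no uniform spatial moments. It avoids the convergence of $(\rho^\varepsilon)^\gamma$, which does not follow from almost everywhere convergence and an $L^1$ bound alone. It does not presuppose the moment equations of (2), and it proves that $\rho F[\rho]$ is locally integrable. The energy alone does not control this product, for example when $d=3$, $\gamma=7/5$ and $K=|x|^{-1}$.

Some of the ideas have known sources. The entropy identity and the $L^\sigma$ estimate in Lemma 1 follow [1, 8]. Controlling the equilibrium part through elliptic moment equations is familiar from [9, 12]. Identifying the flux through the weak limit of the fluctuation is classical; see [10]. Everything we need from these sources is proved below.

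We quote one result, due to Benedek, Calderón and Panzone [11]. It is also a special case of the mixed-norm Mikhlin theorem [13].

**(R)** *The Riesz transforms of $\mathbb R^{1+d}$ are bounded on $L^2(\mathbb R;L^c(\mathbb R^d))$ for $1<c<\infty$.*

**Conventions.** Adding constants to $V$ and $K$ shifts $\mathcal E$ and $\mathcal F$ by the same constant, so we assume $V,K\ge0$. We take $\varepsilon^2<\min\{1,T/2\}$. Constants $C$ and the word "bounded" are always uniform in $\varepsilon$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_\lambda=\chi(\cdot/\lambda)$. In Sections 2–4 we drop the superscript $\varepsilon$ and write
$$M=M[\rho],\qquad F=F[\rho],\qquad g=\frac{f-M}\varepsilon,\qquad j=\int vg\,dv .$$

## 2. Basic bounds

For $w=w(x,v)$, set $\|w\|_X=\|w\|_{L^\sigma(\mathbb R^{2d})}+\||v|^2w\|_{L^1(\mathbb R^{2d})}$.

**Lemma 1.** *We have $\mathcal F[\rho(t)]\le E_0$ for almost every $t$, and*
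$$\sup_{t\in[0,T]}\big(\|f\|_X+\|M\|_X+\|\rho\|_{L^\gamma}\big)+\|g\|_{L^2_tX}+\|j\|_{L^2_tL^1_x}\le C .$$

*Proof.* Put $e=|v|^2/2$ and $h=\gamma'\rho^{\gamma-1}$, so that $\Psi'(M)=(h-e)_+$. Since $\nabla_vM=-v\,\partial_hM$, integration by parts gives $\partial_h\int v\otimes v\,M\,dv=\rho I$. Using $\rho\,dh=d(\rho^\gamma)$ and $\sigma\Psi(M)=(h-e)M$, we obtain
$$\int v\otimes v\,M\,dv=\rho^\gamma I,\qquad \int H[M]\,dv=\frac{n+d}2\rho^\gamma. \tag{6}$$

Let $\mathfrak b=\Psi(f)-\Psi(M)-\Psi'(M)(f-M)\ge0$. We have $e+(h-e)_+=h+(e-h)_+$, $(e-h)_+M=0$ and $\int(f-M)\,dv=0$. Hence
$$\int\big(H[f]-H[M]\big)dv=\int\big(\mathfrak b+(e-h)_+f\big)dv\ge0. \tag{7}$$
With (4), (6) and $n\ge2$, this gives the bound on $\mathcal F$, together with
$$\iint H[M]\le\iint H[f]\le E_0,\qquad 0\le\mathcal D\le E_0,\qquad\int_0^T\mathcal D\,dt\le E_0\varepsilon^2 .$$
The first bound holds for every $t$, by weak lower semicontinuity. It controls $f$, $M$ and $\rho$. It remains to bound $\|f-M\|_X$ and $\varepsilon\|j\|_{L^1}$ by $C\mathcal D^{1/2}$.

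Since $\sigma\le2$, the function $\Psi''$ is nonincreasing. Taylor's formula therefore gives $|f-M|\le C\mathfrak b^{1/2}(f+M)^{1-\sigma/2}$, and Hölder's inequality gives $\|f-M\|_{L^\sigma}\le C\mathcal D^{1/2}$.

Where $e\ge2h$, we have $M=0$ and $e\le2(e-h)$. Thus
$$e|f-M|\le2(e-h)_+f+2h\mathbf 1_{\{e<2h\}}|f-M| .$$
By (1), $\iint_{\{e<2h\}}h^{\sigma'}=C\int h^{\gamma'}\le C$. So Hölder's inequality yields $\iint e|f-M|\le2\mathcal D+C\mathcal D^{1/2}\le C\mathcal D^{1/2}$.

Finally, where $\rho>0$, let $u=\varepsilon j/\rho$ be the mean velocity of $f$. Applying (7) to $f(x,\cdot+u)$ gives $\frac12\rho|u|^2\le\int(H[f]-H[M])\,dv$. Hence $\varepsilon\|j\|_{L^1}=\int\rho|u|\le(2\mathcal D)^{1/2}$. ∎

**Lemma 2.** *For $\lambda>0$ and $\sigma'\le s\le\infty$,*
$$\Big\|\int_{\lambda\le|v|\le4\lambda}|w|\,dv\Big\|_{L^{s'}_x}\le C\lambda^{2\gamma'/s-2}\|w\|_X .$$

*Proof.* For $s=\infty$, use $|v|^2\ge\lambda^2$. For $s=\sigma'$, use Hölder's inequality in $v$ and $d/\sigma'=2\gamma'/\sigma'-2$. Hölder's inequality in $x$ gives the intermediate cases. ∎

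The next lemma records what we need from (H).

**Lemma 3.** *There are exponents*
$$\max\{\sigma',\gamma'/2\}<\ell<m<\gamma',\qquad 1<a<\gamma,$$
*and a splitting $\nabla K=\nabla K_0+J$, with $K_0\in L^m\cap W^{1,q}$ supported in $B_{2R}$, such that the following convolution maps are continuous:*
$$\begin{aligned}\nabla K_0*&:L^a\to L^m_{\rm loc},&\qquad \nabla K_0*&:L^\sigma\to L^{\gamma'}_{\rm loc},\\ K_0*&:L^a\to L^{\gamma'}_{\rm loc},& J*&:L^1\cap L^a\to L^{\gamma'}_{\rm loc}.\end{aligned}$$
*In particular, for every ball $B$,*
$$\|\nabla K*u\|_{L^m(B)}\le C_B\|u\|_{L^1\cap L^a}, \tag{8}$$
*and $F$ is bounded in $L^\infty_tL^m(B)$.*

*Proof.* Let $\ell_*=\max\{\sigma',\gamma'/2\}$, so $r>\ell_*$. By Poincaré's inequality, $K\in W^{1,q}(B_{2R})$.

We may assume $p>\ell_*$. Indeed, if $\gamma'\le d$, then $\ell_*=\gamma'/2<p$ by (1). If $\gamma'>d$, then $1/q<1/r+1/d$, and Sobolev's embedding lets us take $p=r$.

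Choose $\ell_*<\ell<m<\min\{p,r,\gamma'\}$ and put $K_0=\chi_RK$. Then
$$J=(1-\chi_R)\nabla K-K\nabla\chi_R\in L^r+L^p\subset L^m+L^\infty .$$
By Young's inequality, the four mapping properties follow from
$$\frac1q-\frac1{a'}<\frac1m,\qquad\frac1q-\frac1{\sigma'}<\frac1{\gamma'},\qquad\frac1m-\frac1{a'}<\frac1{\gamma'} .$$
These inequalities hold for $a=\gamma$, hence also for $a<\gamma$ close to $\gamma$. ∎

## 3. The gradient of the density

For $0<\delta\le1$, split $\rho=\rho_{<\delta}+\rho_{>\delta}$, where $\rho_{<\delta}=\int\chi_\delta(v)M\,dv$. By Hölder's inequality and Lemma 1,
$$\|\rho_{<\delta}\|_{L^\infty_tL^\sigma_x}\le C\delta^{d/\sigma'}. \tag{9}$$
The other part has a full derivative, up to an error of order $\varepsilon$.

**Proposition 4.** *Let $\phi\in C_c^\infty(\mathbb R^d)$ and $0<\delta\le1$. On $(0,T)\times\mathbb R^d$,*
$$\nabla_x\big(\phi\rho_{>\delta}-\varepsilon W\big)=U+SF, \tag{10}$$
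*where $U$ and $W$ are bounded in $L^2_tL^a_x$, and $S$ is a linear operator (depending on $f$) such that*
$$\|SG\|_{L^2_tL^c_x}\le C\|G\|_{L^2_tL^s(\operatorname{supp}\phi)}\qquad\text{for } m\le s\le\gamma',\quad\frac1c=\frac1s+\frac1{\ell'} . \tag{11}$$
*The bounds depend on $\phi$ and $\delta$.*

*Proof.* **Localization.** Take $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$, $\theta=1$ on $[\varepsilon^2,T-\varepsilon^2]$ and $|\dot\theta|\le2\varepsilon^{-2}$. Then $\varepsilon\dot\theta$ and $(1-\theta)/\varepsilon$ are bounded in $L^2(0,T)$.

Extend all functions by zero for $t\notin(0,T)$, and let $\mathcal T=\varepsilon\partial_t+v\cdot\nabla_x$. Equation (2) reads $\mathcal Tf=\nabla_v\cdot(Ff)-g$ for $0<t<T$. Put
$$g_1=(\varepsilon\dot\theta\phi+\theta v\cdot\nabla\phi)f-\theta\phi g,\qquad g_2=\phi\Big(\frac{1-\theta}\varepsilon f-g\Big).$$
By Lemma 1, $g_1/(1+|v|)$ and $g_2$ are bounded in $L^2_tX$. Since $\phi M=\theta\phi f+\varepsilon g_2$, we have, in distributions on $\mathbb R\times\mathbb R^{2d}$,
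$$\mathcal T(\phi M)=g_1+\nabla_v\cdot(\theta\phi Ff)+\varepsilon\mathcal Tg_2 .$$

**One velocity shell.** Fix $\lambda\ge\delta$. The radial function $\psi_\lambda=\chi_{2\lambda}-\chi_\lambda$ is supported in $\lambda\le|v|\le4\lambda$. Put $\rho_\lambda=\int\psi_\lambda M\,dv$. Write
$$\mathcal T=\sum_{\beta=0}^dv_\beta D_\beta,\qquad v_0=\lambda,\quad D_0=\frac\varepsilon\lambda\partial_t,\quad D_i=\partial_{x_i}\quad(1\le i\le d),$$
and define the test functions
$$\Xi_0=\frac{\psi_\lambda}\lambda,\qquad \Xi_i=\frac{d\,v_i}{|v|^2}\psi_\lambda\quad(1\le i\le d).$$
Because $M$ is radial in $v$, the integral $\int\Xi_\alpha v_\beta M\,dv$ equals $\rho_\lambda$ if $\alpha=\beta$ and vanishes otherwise. Integrating the equation for $\phi M$ against $\Xi_\alpha$ therefore gives
$$D_\alpha(\phi\rho_\lambda)=A_\alpha+\Gamma_\alpha\cdot F+\varepsilon\sum_\beta D_\beta Z_{\alpha\beta},\qquad 0\le\alpha\le d, \tag{12}$$
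where
$$A_\alpha=\int\Xi_\alpha g_1\,dv,\qquad\Gamma_\alpha=-\theta\phi\int f\,\nabla_v\Xi_\alpha\,dv,\qquad Z_{\alpha\beta}=\int\Xi_\alpha v_\beta g_2\,dv .$$
We have $|\Xi_\alpha|\le C\lambda^{-1}$ and $|\nabla_v\Xi_\alpha|\le C\lambda^{-2}$. So Lemma 2 gives
$$\|A_\alpha\|_{L^2_tL^a_x}+\|Z_{\alpha\beta}\|_{L^2_tL^a_x}\le C\lambda^{2\gamma'/a'-2},\qquad\|\Gamma_\alpha\|_{L^\infty_tL^{\ell'}_x}\le C\lambda^{2\gamma'/\ell-4}. \tag{13}$$
Both powers of $\lambda$ are negative, since $a'>\gamma'$ and $\ell>\gamma'/2$.

**Projection onto gradients.** Let $P_{\alpha\beta}$ be the Fourier multiplier $D_\alpha D_\beta(D_0^2+\dots+D_d^2)^{-1}$. After a dilation of $t$ it is, up to sign, a product of two Riesz transforms. Conjugation by this dilation does not change operator norms on $L^2_tL^c_x$. By (R), $P_{\alpha\beta}$ is therefore bounded on that space for $1<c<\infty$, uniformly in $\varepsilon$ and $\lambda$.

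The functions in (12) are integrable, so we may take Fourier transforms. The symbols satisfy $\sum_\alpha P_{i\alpha}D_\alpha=D_i$ and $P_{i\alpha}D_\beta=D_iP_{\alpha\beta}$. Applying $P_{i\alpha}$ to (12) and summing over $\alpha$ gives
$$\partial_{x_i}\Big(\phi\rho_\lambda-\varepsilon\sum_{\alpha,\beta}P_{\alpha\beta}Z_{\alpha\beta}\Big)=\sum_\alpha P_{i\alpha}\big(A_\alpha+\Gamma_\alpha\cdot F\big).$$

Now sum over $\lambda=\delta,2\delta,4\delta,\dots$. Since $\sum_\lambda\rho_\lambda=\rho_{>\delta}$ in $L^1$, we obtain (10) with
$$W=\sum_{\lambda,\alpha,\beta}P_{\alpha\beta}Z_{\alpha\beta},\qquad U_i=\sum_{\lambda,\alpha}P_{i\alpha}A_\alpha,\qquad(SG)_i=\sum_{\lambda,\alpha}P_{i\alpha}(\Gamma_\alpha\cdot G).$$
By (13) and Hölder's inequality, these series converge geometrically in the stated norms. Note that $c>1$ because $s>\ell$. ∎

## 4. The force and the mass balance

**Lemma 5.** *On every ball $B$ we can write $F=F_1+\varepsilon F_2$, with $F_1$ bounded in $L^2_tL^{\gamma'}(B)$ and $F_2$ bounded in $L^2_tL^m(B)$.*

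If $1/q\le2/\gamma'$, this is just Young's inequality, with $F_2=0$. The proof below is needed only for more singular kernels, such as the Coulomb kernel.

*Proof.* Call $s\in[m,\gamma']$ *good* if the statement holds on every ball with $L^s$ in place of $L^{\gamma'}$. By Lemma 3, $m$ is good.

Let $B=B_L$, and apply Proposition 4 with $\delta=1$ and $\phi=1$ on $B_{L+2R}$. On $B$ we have $\nabla K_0*\rho_{>1}=\nabla K_0*(\phi\rho_{>1})$, so (10) gives
$$F=\big[\nabla V+J*\rho+\nabla K_0*\rho_{<1}+K_0*U\big]+\varepsilon\,\nabla K_0*W+K_0*SF .$$
By Lemma 3 and (9), the bracket is bounded in $L^2_tL^{\gamma'}(B)$, and $\nabla K_0*W$ is bounded in $L^2_tL^m(B)$.

Since $K_0\in L^m$, Young's inequality and (11) show that $G\mapsto K_0*SG$ is bounded from $L^2_tL^s(\operatorname{supp}\phi)$ to $L^2_tL^{s_+}(B)$, where
$$\frac1{s_+}=\max\Big\{\frac1s-\kappa,\ \frac1{\gamma'}\Big\},\qquad\kappa=\frac1\ell-\frac1m>0 .$$
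In particular, it is bounded from $L^2_tL^m(\operatorname{supp}\phi)$ to $L^2_tL^m(B)$.

Suppose $s$ is good. Insert the corresponding decomposition of $F$, on a ball containing $\operatorname{supp}\phi$, into $K_0*SF$. This shows that $s_+$ is good. After finitely many steps, $\gamma'$ is good. ∎

**Lemma 6.** *For $\phi\in C_c^\infty(\mathbb R^d)$ and every $t\in[0,T]$,*
$$\Big|\int\phi\,\big(\rho(t)-\rho(0)\big)-\int_0^t\!\!\int\nabla\phi\cdot j\Big|\le C_\phi\,\varepsilon^{1/3}.$$

*Proof.* Test the equation with $\phi(x)\chi_\lambda(v)$, where $\lambda\ge1$. The equilibrium $M$ is even in $v$, while $v\chi_\lambda$ and $\nabla\chi_\lambda$ are odd. Also $\int g\,dv=0$. Hence
$$\iint\phi\chi_\lambda\big(f(t)-f_0\big)=\int_0^t\!\!\iint\Big(\chi_\lambda\,v\cdot\nabla\phi+\frac{1-\chi_\lambda}\varepsilon\,\phi-\phi F\cdot\nabla\chi_\lambda\Big)g .$$
We use the $|v|^2$ bounds of Lemma 1. Replacing $\chi_\lambda$ by $1$ costs $O(\lambda^{-2})$ on the left, and $O(\lambda^{-1})$ in the first term on the right. The second term on the right is $O(\varepsilon^{-1}\lambda^{-2})$.

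For the third term, use Lemma 5, and then Lemma 2 with $s=\gamma'$ and $s=m$. Since $m>\gamma'/2$, its absolute value is at most
$$C\lambda^{-1}\big(1+\varepsilon\lambda^{2\gamma'/m-2}\big)\|g\|_{L^2_tX}\le C(\lambda^{-1}+\varepsilon\lambda).$$
Take $\lambda=\varepsilon^{-2/3}$. ∎

## 5. Proof of the theorem

We restore the superscript $\varepsilon$. From now on $\rho$, $g$ and $j$ denote limits.

**Proof of (a).** By Lemma 1 and $\sigma\le2$, we can pass to a subsequence with $g^\varepsilon\rightharpoonup g$ in $L^\sigma((0,T)\times\mathbb R^{2d})$. No further extraction will be needed.

By lower semicontinuity, $|v|^2g\in L^1$. Put $j=\int vg\,dv$. Velocities $|v|>\lambda$ contribute $O(1/\lambda)$ in $L^1_{t,x}$ to both $j^\varepsilon$ and $j$. Therefore $j^\varepsilon\to j$ when tested against bounded functions with bounded support. Lemma 1 then gives $j\in L^1((0,T)\times\mathbb R^d)$.

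For every $t$, the sequence $\rho^\varepsilon(t)$ is bounded in $L^\gamma$. By Lemma 6, it converges weakly in $L^\gamma$ to a function $\rho(t)\ge0$ satisfying
$$\int\phi\,\rho(t)=\int\phi\,\rho_0+\int_0^t\!\!\int\nabla\phi\cdot j\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^d). \tag{14}$$
In particular, $\rho$ is bounded and weakly continuous in $L^\gamma$. Taking $\phi=\chi_L$ and letting $L\to\infty$ gives $\int\rho(t)=1$. No mass is lost, so the convergence is also narrow.

**Proof of (b).** On nonnegative functions, $\mathcal F$ is sequentially weakly lower semicontinuous in $L^\gamma$. This is clear for the first two terms. For the interaction term, $u_k\rightharpoonup u$ in $L^\gamma(\mathbb R^d)$ implies $u_k\otimes u_k\rightharpoonup u\otimes u$ in $L^\gamma(\mathbb R^{2d})$, and
$$\int u\,K*u=\sup_N\iint_{B_N\times B_N}\min\{K(x-y),N\}\,u(x)u(y)\,dx\,dy .$$
Lemma 1 and (a) now give (b) for almost every $t$. Weak continuity extends it to every $t$.

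**Proof of (c).** Fix $L$, let $Q=(0,T)\times B_L$, and apply Proposition 4 with $\phi=1$ on $B_{L+1}$. On that ball,
$$\rho^\varepsilon=\rho^\varepsilon_{<\delta}+\varepsilon W+u,\qquad\nabla_xu=U+SF^\varepsilon .$$
By Lemma 3 and (11) with $s=m$, the gradient $\nabla_xu$ is bounded in $L^1((0,T)\times B_{L+1})$.

Let $\eta_\mu$ be a mollifier in $x$ of radius $\mu<1$. Using (9), we get
$$\|\rho^\varepsilon-\eta_\mu*\rho^\varepsilon\|_{L^1(Q)}\le C\delta^{d/\sigma'}+C_\delta(\varepsilon+\mu),$$
with $C$ independent of $\delta$. By (a), $\eta_\mu*\rho^\varepsilon\to\eta_\mu*\rho$ pointwise and boundedly. Hence
$$\limsup_{\varepsilon\to0}\|\rho^\varepsilon-\rho\|_{L^1(Q)}\le C\delta^{d/\sigma'}+C_\delta\,\mu+\|\eta_\mu*\rho-\rho\|_{L^1(Q)} .$$
Letting $\mu\to0$ and then $\delta\to0$ gives $\rho^\varepsilon\to\rho$ in $L^1(Q)$.

These functions are nonnegative and have the same total mass, so the convergence holds in $L^1((0,T)\times\mathbb R^d)$. The $L^\gamma$ bound gives convergence in $L^s$ for $1\le s<\gamma$.

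Since $M[\cdot]$ is nondecreasing in the density,
$$\int\big|M[\rho^\varepsilon]-M[\rho]\big|\,dv=|\rho^\varepsilon-\rho| .$$
Also $f^\varepsilon-M[\rho^\varepsilon]=\varepsilon g^\varepsilon\to0$ in $L^\sigma$. Thus $f^\varepsilon\to M[\rho]$ in $L^1$ on bounded sets. Equality of the masses again makes the convergence global.

**Proof of (d).** Let $B$ be a ball. The function $t\mapsto\|\rho^\varepsilon(t)-\rho(t)\|_{L^1\cap L^a}$ is bounded, and it tends to zero in measure by (c). So (8) gives
$$F[\rho^\varepsilon]\to F[\rho]\quad\text{in }L^m((0,T)\times B).$$
In Lemma 5 we have $\varepsilon F_2^\varepsilon\to0$, so $F_1^\varepsilon\to F[\rho]$ in distributions. Hence $F[\rho]\in L^2_tL^{\gamma'}(B)$, and $\rho F[\rho]\in L^1((0,T)\times B)$.

By (c) and Lemma 1, $f^\varepsilon\rightharpoonup M[\rho]$ in $L^\sigma$. Since $m>\sigma'$, we can pass to the limit in (3). For every $\Theta\in C_c^1([0,T)\times\mathbb R^{2d})$,
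$$\int_0^T\!\!\iint\big(v\cdot\nabla_x\Theta-F[\rho]\cdot\nabla_v\Theta\big)M[\rho]=\int_0^T\!\!\iint\Theta\,g .$$

Take $\Theta=\chi_\lambda(v)\,v\cdot\nabla\varphi(t,x)$ and let $\lambda\to\infty$. On the support of $\varphi$, the integrands are dominated by a constant times the integrable function
$$\big(|v|^2+|F[\rho]|\big)M[\rho]+|v||g| .$$
Dominated convergence and (6) give
$$\int_0^T\!\!\int\big(\rho^\gamma\Delta\varphi-\rho F[\rho]\cdot\nabla\varphi\big)=\int_0^T\!\!\int j\cdot\nabla\varphi .$$
On the other hand, (14) says that $\partial_t\rho+\nabla\cdot j=0$ with initial value $\rho_0$. That is,
$$\int\varphi(0)\rho_0+\int_0^T\!\!\int\big(\rho\,\partial_t\varphi+j\cdot\nabla\varphi\big)=0 .$$
The last two identities give (5). ∎
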